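\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,times,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\D}{\mathscr{D}_\mu^s}

\title[The two-point problem in ideal fluid motion]{Global uniqueness and a priori bounds\\ for the two-point problem in ideal fluid motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The two-point problem of ideal hydrodynamics asks for the Euler flows that carry a fluid from one configuration of particles to another. For nearby configurations the inverse function theorem and the least action principle each single out one flow, but neither excludes other flows of large energy or vorticity. We first prove that there are no others on a flat two-torus or a periodic channel. Every configuration near the time-one map of a smooth shear flow, of any amplitude, is reached by exactly one flow with bounded vorticity, up to Galilean boosts by periods. The $L^2$ exponential map is therefore one-sheeted, modulo boosts, over an open set of infinite diameter. Uniqueness also holds in the disk near all rigid rotations. Next, we bound the energy and total vorticity of a flow in terms of its final configuration alone, provided that this configuration stays away from reversing the segment between any two particles. Finally, we show that only shear flows can return parallel material lines to parallel lines, and that the exponential map has odd degree over any connected open set which contains a shear map and over which it is proper.
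\end{abstract}

\maketitle

\section{Introduction}

Since the work of Arnold \cite{arn} and of Ebin and Marsden \cite{ebma}, the motions of an ideal fluid in a domain $M$ have been studied as geodesics of the kinetic energy metric on the group of volume-preserving diffeomorphisms. In this picture the Cauchy problem has a natural companion. One prescribes the positions of all particles at two instants and asks which Euler flows connect them. Equivalently, one asks for the fibres of the exponential map. For the history of this two-point problem see \cite{arkh,dreg,kms}.

What is known concerns flows that are either \emph{small} or \emph{minimizing}. A configuration close to the identity is reached by a unique flow which is small in a Sobolev norm \cite{ebma}. Such a flow is the unique shortest path, by Brenier's pressure criterion \cite{bre} and its recent extension to flat tori by Drivas, Heslin and Misio{\l}ek \cite{dhm}. In three dimensions shortest paths to distant configurations need not exist \cite{shn}. In two dimensions the exponential map is Fredholm \cite{emp,bmp} and has covering properties \cite{mispre}, and sufficiently regular geodesics on the torus are as smooth as their endpoints \cite{hes}. These results leave open how many flows reach a given configuration, even one arbitrarily close to the identity.

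There can certainly be more than one. Drivas, Misio{\l}ek, Shi and Yoneda \cite{dmsy} found conjugate points along infinitely many Kolmogorov flows on flat tori, and they stressed that near such points a configuration does not determine the flow which produced it. They also showed that Arnold stable flows in the channel, annulus and disk have no conjugate points. This excludes a second connecting flow only among those close to the first. A violent flow might still stir the fluid and then deliver every particle to the prescribed position.

In this paper we rule out that possibility on a large set of configurations. First, we give a sufficient condition for a smooth Euler flow to be the \emph{only} flow with its endpoints (Theorem \ref{thm:crit}). The competitors are all solutions with bounded vorticity, with no restriction on their size. The condition holds near every smooth shear flow on a flat torus or channel, and near the state of rest in a smooth planar domain with positively curved boundary. It yields a complete description of the fibres of the exponential map over an open set of infinite diameter (Theorem \ref{thm:main}).

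Next, we prove an a priori estimate for the two-point problem (Theorem \ref{thm:apriori}). If no segment between two particles has turned by more than $\pi-\delta$ at time $T$, then the mean absolute vorticity is at most $64\pi/(\delta^2T)$. The use of Lyapunov functions to obtain a priori estimates for this problem was proposed in \cite[\S5.2]{kms}.

Finally, we classify the flows that return a family of parallel lines to itself (Theorem \ref{thm:rigid}) and compute the degree of the exponential map. We do not settle whether this map is surjective \cite[Problem 8]{kms}. Existence in Theorem \ref{thm:main} comes from the inverse function theorem, and the new assertion is uniqueness in the large.

The closest earlier work is that of Alazard and Said \cite{as}. Following a virial identity of Shankar \cite{sha}, they paired the vorticity with the polar angle of the differential of the flow. They showed that the derivative of this pairing is a sum of squares and deduced that the differential is unbounded in time. Our starting identity \eqref{eq:lyap} is the analogue of theirs for the angle of a material line. The main new step is a relative form of it which compares two solutions. Null Lagrangians and virial identities have long been used to prove uniqueness in nonlinear elasticity, see Knops and Stuart \cite{ks}.

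\section{The exponential map, Yudovich flows and their material lines}

We identify $\mathbb R^2$ with $\mathbb C$ and write $z\cdot w=\re(\bar zw)$ and $z\wedge w=\im(\bar zw)$. The fluid domain $M$ is either \emph{periodic}, meaning a flat torus or the channel $(\mathbb R/L\mathbb Z)\times[0,1]$, or \emph{convex}, meaning a smooth compact planar domain whose boundary has curvature $\kappa>0$. In the periodic case $\Lambda$ denotes the group of periods, the axes are chosen so that horizontal lines are closed, and $\kappa=0$. In all cases the universal cover of $M$ is a convex subset of $\mathbb C$.

The Euler equations are
\begin{equation}\label{eq:euler}
\partial_tu+u\cdot\nabla u=-\nabla p,\qquad \operatorname{div}u=0,\qquad u\parallel\partial M .
\end{equation}
Fix an integer $s\ge5$ and let $\D$ be the group of area-preserving $H^s$ diffeomorphisms of $M$, with identity $e$. If $\gamma(t)$ is the flow of the solution with initial velocity $u_0\in T_e\D$, then $\exp_eu_0=\gamma(1)$. We use the following known facts.

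\begin{enumerate}
\item[(i)] (\emph{Fredholm property}) The map $\exp_e$ is defined and smooth on all of $T_e\D$, and $u_0\mapsto\gamma$ is continuous into $C^1([0,1];H^s)$. The differential of $\exp_e$ is Fredholm of index zero \cite{ebma,emp,bmp}.
\item[(ii)] (\emph{Shear flows}) On a flat domain there are no conjugate points along flows of constant pressure \cite[Corollary 6.1]{mis1}. Hence $d\exp_e$ is invertible at every smooth shear flow $(U(x_2),0)$.
\item[(iii)] (\emph{Yudovich flows}) For each initial velocity with bounded vorticity $\omega_0$ there is a unique weak solution of \eqref{eq:euler} with bounded vorticity $\omega=\curl u$ \cite{yud}. It lies in $L^\infty_tW^{1,p}_x$ for all $p<\infty$ and conserves the energy and the mean velocity. Its flow is a continuous isotopy of area-preserving homeomorphisms, and $\omega(t)\circ\gamma(t)=\omega_0$.
\end{enumerate}

All flows are considered for $0\le t\le1$ and are lifted to the universal cover with $\gamma(0)=\mathrm{id}$. For distinct points $a,c$ of the cover, let $\vartheta_\gamma(a,c)\in\mathbb R$ be the total increment of the argument of the chord $\gamma(t,c)-\gamma(t,a)$. This \emph{turning function} is continuous on the connected set of all such pairs. We say that two flows $\gamma$ and $\gamma'$ \emph{have the same ends} if their lifts agree at $t=1$ and $\vartheta_\gamma=\vartheta_{\gamma'}$.

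On periodic domains and on the disk centred at the origin, the transformations
\begin{equation}\label{eq:boost}
\gamma(t)\mapsto\gamma(t)+t\lambda\quad(\lambda\in\Lambda),\qquad\text{respectively}\qquad \gamma(t)\mapsto e^{2\pi ikt}\gamma(t)\quad(k\in\mathbb Z),
\end{equation}
take Euler flows to Euler flows with the same final configuration in $M$. We call them \emph{boosts}.

On these domains, two flows with the same final configuration have the same ends after a boost. Indeed, in the periodic case a boost makes the lifts agree at $t=1$. Whenever the lifts agree, $\vartheta_\gamma-\vartheta_{\gamma'}$ is continuous with values in $2\pi\mathbb Z$ and so is constant. In the periodic case the constant is zero, because the chord from $a$ to $a+\lambda$ does not move. In the disk it is removed by a boost.

Yudovich flows need not be $C^1$, but they transport tangent vectors at almost every particle. The following lemma is a simple case of the differentiability theory of Sobolev flows, cf.\ \cite{lbl}.

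\begin{lemma}\label{lem:diff}
Let $\gamma$ be a Yudovich flow. For almost every $a$ the matrix $A(t)=\nabla u(t,\gamma(t,a))$ lies in $L^2(0,1)$, and the solution of $\dot F=AF$, $F(0)=I$, satisfies
\[
F(t)z=\lim_{h\to0}\frac{\gamma(t,a+hz)-\gamma(t,a)}{h}\qquad\text{uniformly in $t$, for every $z\in\mathbb C$.}
\]
\end{lemma}

\begin{proof}
For $r\le1$ put
\[
\varepsilon_r(t,x)=\sup_{0<|y-x|\le r}\frac{|u(t,y)-u(t,x)-\nabla u(t,x)(y-x)|}{|y-x|}.
\]
Extend $u$ across the boundary as a $W^{1,4}$ field. By Morrey's inequality, $\varepsilon_r^3$ is bounded almost everywhere by a constant times the maximal function of $|\nabla u|^3$, so $\varepsilon_1\in L^4$. Also $\varepsilon_r\downarrow0$ almost everywhere, since $W^{1,4}$ functions in the plane are differentiable almost everywhere. As $\gamma$ preserves area, for almost every $a$ we have $A\in L^2$ and $\int_0^1\varepsilon_r(t,\gamma(t,a))\,dt\to0$.

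The difference quotient $z_h$ satisfies $|\dot z_h-Az_h|\le\varepsilon_{r(h)}(t,\gamma(t,a))|z_h|$, where $r(h)\to0$ by uniform continuity of $\gamma$. Gronwall's inequality finishes the proof.
\end{proof}

For $|z|=1$ let $q_z(t,a)=\log(F(t)z/z)$, with the branch that is continuous in $t$ and vanishes at $t=0$. By Lemma \ref{lem:diff},
\begin{equation}\label{eq:turn}
\im q_z(1,a)=\lim_{h\to0}\vartheta_\gamma(a,a+hz).
\end{equation}
Thus flows with the same ends have the same $F(1)$ and the same $q_z(1)$ almost everywhere. We write $q=q_1$. Its real and imaginary parts measure the stretching and turning of the material lines that were initially horizontal.

A trace-free real matrix acts as $Az=\frac i2\omega_Az+S_A\bar z$ with $\omega_A\in\mathbb R$ and $S_A\in\mathbb C$. For $A=\nabla w$ we have $\omega_A=\curl w$. Define
\[
b(A,\theta)=e^{-i\theta}Ae^{i\theta}=\tfrac i2\omega_A+S_Ae^{-2i\theta}.
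\]
Then $\dot q_z=b(A,\arg z+\im q_z)$, and direct computation gives
\begin{equation}\label{eq:alg}
|b|^2-\omega_A\im b=|S_A|^2-\tfrac14\omega_A^2=-\det A,\qquad |A|\le|\omega_A|+|b|,\qquad \partial_\theta b=-2ib-\omega_A .
\end{equation}
Let $w\in H^1$ be divergence-free and tangent to the boundary. Stokes' theorem and approximation give $\int_M\det\nabla w=\frac12\oint w\wedge dw=\frac12\int_{\partial M}\kappa|w|^2$. Therefore, for \emph{every} measurable function $\theta$,
\begin{equation}\label{eq:null}
\int_M|b(\nabla w,\theta)|^2+\frac12\int_{\partial M}\kappa|w|^2=\int_M\curl w\;\im b(\nabla w,\theta).
\end{equation}
Take $w=u$ and let $\theta$ be the angle of the material lines. Since vorticity is constant along trajectories, integration in time yields
\begin{equation}\label{eq:lyap}
\int_0^1\!\!\int_M|\dot q|^2+\frac12\int_0^1\!\!\int_{\partial M}\kappa|u|^2=\int_M\omega_0\,\im q(1).
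\end{equation}

The left side of \eqref{eq:lyap} sees only the derivative of $u$ along material lines, and it vanishes on all shear flows. The missing derivative is recovered from the final configuration, one particle at a time. Below, $\|\cdot\|$ without a subscript is the norm of $L^2(0,1)$.

\begin{lemma}\label{lem:vort}
Let $\gamma$ be a Yudovich flow and $m=\re\big(\partial_2\gamma(1)/\partial_1\gamma(1)\big)$. For almost every particle,
\begin{equation}\label{eq:Phi}
\omega_0=\Phi(q,m):=\frac{2\int_0^1e^{-2\re q}\,\im\dot q\,dt-m}{\int_0^1e^{-2\re q}\,dt}.
\end{equation}
If $q,q'\in H^1(0,1)$ vanish at $t=0$, $\|\dot q'\|\le1$ and $|m|\le m_0$, then with $C=C(m_0)$,
\begin{equation}\label{eq:Phiest}
|\Phi(q,m)|\le C(1+\|\dot q\|^2),\qquad |\Phi(q,m)-\Phi(q',m)|\le C\big(\|\dot q-\dot q'\|+\|\dot q-\dot q'\|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $q=\ell+i\theta$ and let $R_\theta$ be the rotation by $\theta$. Since $\det F=1$,
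\[
F=R_\theta\begin{pmatrix}e^{\ell}&0\\0&e^{-\ell}\end{pmatrix}\begin{pmatrix}1&n\\0&1\end{pmatrix},\qquad n(0)=0,\quad n(1)=m .
\]
The vorticity of $\dot FF^{-1}$ is $2\dot\theta-e^{2\ell}\dot n$, and it equals the constant $\omega_0$. Solving for $\dot n$ and integrating gives \eqref{eq:Phi}.

Let $y=e^{-2\ell}$, $Y=\max y\ge1$ and $Q=\|\dot q\|$. On an interval of length $(1+Q^2)^{-1}$ containing a maximum point of $y$, the function $\ell$ varies by at most $1$. Hence $\int y\ge e^{-2}Y/(1+Q^2)$. Together with $|\int y\dot\theta|\le Q\,(Y\int y)^{1/2}$, this proves the first estimate. It implies the second when $\|\dot q-\dot q'\|\ge1$. In the remaining case we use that $\Phi(\cdot,m)$ is Lipschitz on bounded subsets of $H^1(0,1)$.
\end{proof}

\section{A sufficient condition for global uniqueness}

The following criterion applies to flows whose horizontal material lines are almost translated rigidly. The shear between these lines may be arbitrarily large.

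\begin{thm}\label{thm:crit}
For every $N>0$ there is $\varepsilon=\varepsilon(M,N)>0$ with the following property. Let $\gamma'\in C^1([0,1];C^3)$ be an Euler flow such that, for $0\le t\le1$,
\begin{equation}\label{eq:hyp}
\begin{cases}
\|\dot\gamma'(t)\|_{C^3}\le N\ \text{ and }\ \|\partial_1\dot\gamma'(t)\|_{C^2}\le\varepsilon&\text{if $M$ is periodic},\\[2pt]
\|\dot\gamma'(t)\|_{C^3}\le\varepsilon&\text{if $M$ is convex}.
\end{cases}
\end{equation}
Then $\gamma'$ is the only Yudovich flow with its ends.
\end{thm}

\begin{remark}
Nothing is assumed about the size of the competing flow. Its differential may be exponentially large at intermediate times, so we cannot expand it around $\gamma'$. Every remainder below grows at most linearly in the competitor's velocity gradient, and Lemma \ref{lem:vort} is exactly strong enough to absorb such terms.
\end{remark}

\begin{proof}
Let $\gamma$ be a Yudovich flow with the same ends as $\gamma'$. Primes mark quantities that belong to $\gamma'$. Put
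\[
v=u-u',\qquad\sigma=\omega-\omega',\qquad\zeta(t)=\gamma'(t)^{-1}\circ\gamma(t).
\]
On the universal cover,
\begin{equation}\label{eq:zeta}
\zeta(0)=\zeta(1)=\mathrm{id},\qquad v\circ\gamma=D\gamma'(\zeta)\,\dot\zeta .
\end{equation}
The mean velocity of an Euler flow equals its mean displacement at time one, so $v(t)$ has mean zero. We write $\iint$ for the integral over $[0,1]\times M$. Constants $C$ depend only on $M$ and $N$, and $\varepsilon$ is taken small in terms of them. By \eqref{eq:hyp} and $\det D\gamma'=1$, the first three derivatives of $\gamma'$, of its inverse and of $u'$ are bounded by $C$.

The field $\beta=(\partial_1\gamma')\circ\gamma'^{-1}$ is divergence-free, and $\|\beta-1\|_{C^2}\le C\varepsilon$. Let $\theta'$ be its principal argument, and define $\theta$ by $\theta\circ\gamma=\im q$. Set
\[
b=b(\nabla u,\theta),\qquad b'=b(\nabla u',\theta'),\qquad b_v=b(\nabla v,\theta'),\qquad H=\theta-\theta'.
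\]
Then $b\circ\gamma=\dot q$ and $b'\circ\gamma'=\dot q'=\partial_1\dot\gamma'/\partial_1\gamma'$. In particular,
\begin{equation}\label{eq:small}
\|\theta'\|_{C^2}+\|b'\|_{C^2}\le C\varepsilon .
\end{equation}
Because the ends agree, $H=0$ almost everywhere at $t=0$ and at $t=1$. If $D_t$ denotes differentiation along the trajectories of $\gamma$, then
\begin{equation}\label{eq:DH}
D_tH=\im(b-b')-v\cdot\nabla\theta' .
\end{equation}
We shall compare the finite quantities
\[
\mathcal D=\iint|b-b'|^2+\frac12\int_0^1\!\!\int_{\partial M}\kappa|v|^2,\qquad V^2=\iint|v|^2 .
\]

\smallskip\noindent\emph{Step 1: a relative identity.}
Apply \eqref{eq:null} to $(u,\theta)$ and to $(u',\theta')$. Its polarization at the angle $\theta'$ also gives
\[
\int_M2b'\cdot b_v+\int_{\partial M}\kappa\,u'\cdot v=\int_M\big(\sigma\im b'+\omega'\im b_v\big).
\]
Subtract the second and third of these identities from the first, and use $|b-b'|^2=|b|^2-|b'|^2-2b'\cdot(b-b')$. The result is
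\begin{equation}\label{eq:D1}
\mathcal D=\iint\Big(\omega\im(b-b')-\omega'\im b_v-2b'\cdot(b-b'-b_v)\Big).
\end{equation}
Since $D_t\omega=0$ and $H$ vanishes at both ends, $\iint\omega D_tH=0$. By \eqref{eq:DH} we may therefore replace $\omega\im(b-b')$ in \eqref{eq:D1} with $\omega\,v\cdot\nabla\theta'$.

Next, $b-b'-b_v$ is the sum of $b(\nabla u',\theta)-b(\nabla u',\theta')$ and $b(\nabla v,\theta)-b(\nabla v,\theta')$. Expanding the first difference by \eqref{eq:alg}, we obtain
\begin{equation}\label{eq:R}
b-b'-b_v=-(2ib'+\omega')H+\mathcal R,\qquad |\mathcal R|\le C\big(H^2+|\nabla v|\min(1,|H|)\big).
\end{equation}
Put $g=\im b_v-v\cdot\nabla\theta'$. Since $b'\cdot ib'=0$, formulas \eqref{eq:D1} and \eqref{eq:DH} become
\begin{align}
\mathcal D&=\iint\Big(\sigma\,v\cdot\nabla\theta'-2b'\cdot\mathcal R-\omega'(g-2H\re b')\Big),\label{eq:D2}\\
D_tH&=g-2H\re b'+\im\mathcal R.\label{eq:DH2}
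\end{align}

The last term of \eqref{eq:D2} is linear in $(v,H)$, and its coefficient $\omega'$ need not be small. We remove it with a multiplier. Let $\rho=|\beta|^2$ if $M$ is periodic and $\rho=0$ if $M$ is convex, and set $G=\omega'(1-\rho)$. In both cases
\[
(\partial_t+u'\cdot\nabla)\rho=2\rho\re b',\qquad\|G\|_{C^1}\le C\varepsilon .
\]
Thus $D_tG=-2\omega'\rho\re b'+v\cdot\nabla G$, and \eqref{eq:DH2} gives
\[
D_t(GH)=\omega'(g-2H\re b')-\omega'\rho g+G\im\mathcal R+H\,v\cdot\nabla G .
\]
The left side integrates to zero. Adding this to \eqref{eq:D2}, we arrive at
\begin{equation}\label{eq:rel}
\mathcal D=\iint\Big(\sigma\,v\cdot\nabla\theta'-\omega'\rho g+H\,v\cdot\nabla G+G\im\mathcal R-2b'\cdot\mathcal R\Big).
\end{equation}

\smallskip\noindent\emph{Step 2: every term carries a factor $\varepsilon$.}
Since $\sigma v^\perp=\operatorname{div}(v\otimes v-\frac12|v|^2I)$, we have
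\[
\int_M\sigma\,v\cdot\nabla\theta'=-\int_Mv\otimes v:\nabla\nabla^\perp\theta'-\frac12\int_{\partial M}|v|^2\,\nabla^\perp\theta'\cdot\mathbf n ,
\]
where $\mathbf n$ is the outer normal. On the walls of the channel $\theta'=0$, so the boundary term vanishes. In a convex domain it is controlled by the boundary part of $\mathcal D$. The first term of \eqref{eq:rel} is therefore at most $C\varepsilon(V^2+\mathcal D)$.

The second term is present only in the periodic case. There $\beta$ is tangent to the boundary, and since $\nabla\beta$ is trace-free,
\[
\rho g=\beta\wedge(\beta\cdot\nabla v)-\beta\wedge(v\cdot\nabla\beta)=\beta\cdot\nabla(\beta\wedge v).
\]
Let $f=\partial_1\omega_0'$, so that $\|\nabla f\|_{L^\infty}\le C\varepsilon$ by \eqref{eq:hyp} at $t=0$. We have $(\beta\cdot\nabla\omega')\circ\gamma=f(\zeta)$, and \eqref{eq:zeta} gives $(\beta\wedge v)\circ\gamma=\im\dot\zeta$. Integrate by parts and use that each trajectory of $\zeta$ is a closed loop in the cover:
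\[
-\iint\omega'\rho g=\int_M\int_0^1\big(f(\zeta(t,a))-f(a)\big)\im\dot\zeta(t,a)\,dt\,da\le C\varepsilon V^2 .
\]
The remaining terms are estimated by \eqref{eq:small}, \eqref{eq:R} and the bound on $G$. Altogether,
\begin{equation}\label{eq:D3}
\mathcal D\le C\varepsilon\Big(\mathcal D+V^2+\iint\big(H^2+|\nabla v|\min(1,|H|)\big)\Big).
\end{equation}

\smallskip\noindent\emph{Step 3: the ends control the full gradient.}
For a particle $a$ define
\[
\nu(a)=\|v(\cdot,\gamma(\cdot,a))\|,\qquad r(a)=\|(b-b')(\cdot,\gamma(\cdot,a))\|+\varepsilon\min(1,\nu(a)),
\]
and let $X=\int_Mr^2$. By \eqref{eq:zeta}, $|\zeta(t,a)-a|\le C\int_0^t|v\circ\gamma|$, and so $|\gamma-\gamma'|\le C\nu$. Then \eqref{eq:small} gives
\[
\|\dot q-\dot q'\|\le Cr,\qquad |H\circ\gamma|\le|q-q'|+|\theta'\circ\gamma'-\theta'\circ\gamma|\le Cr .
\]
The two flows have the same function $m$ in Lemma \ref{lem:vort}, and $|m|\le C$. Hence $|\omega_0-\omega_0'|\le C(r+r^2)$. Moreover $\sigma\circ\gamma=\omega_0-\omega_0'\circ\zeta$, and by \eqref{eq:alg},
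\[
|\nabla v|\le|\sigma|+|b(\nabla v,\theta)|\le|\sigma|+|b-b'|+C|H| .
\]
Combining these bounds,
\begin{equation}\label{eq:grad}
|\nabla v|\circ\gamma\le|b-b'|\circ\gamma+C(r+r^2)+C\int_0^t|v\circ\gamma| .
\end{equation}

We use \eqref{eq:grad} twice. First multiply it by $\min(1,|H\circ\gamma|)\le C\min(1,r)$ and integrate. This shows that the last integral in \eqref{eq:D3} is at most $C(X+V^2)$. Since $X\le2\mathcal D+2\varepsilon^2V^2$, for small $\varepsilon$ it follows that
\begin{equation}\label{eq:XV}
X\le C\varepsilon V^2 .
\end{equation}
Second, integrate \eqref{eq:grad} over $M$ at a fixed time and apply the two-dimensional Sobolev inequality $\|v\|_{L^2}\le C\|\nabla v\|_{L^1}$ for fields of mean zero:
\[
\|v(t)\|_{L^2}\le C\big(\|(b-b')(t)\|_{L^2}+X^{1/2}+X\big)+C\int_0^t\|v\|_{L^2}.
\]
As $\iint|b-b'|^2\le X$, Gronwall's inequality yields
\begin{equation}\label{eq:VX}
V^2\le C(X+X^2).
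\end{equation}

It remains to exclude large values of $X$. We have $|\im q(1)|=|\im q'(1)|\le C\varepsilon$, so \eqref{eq:lyap} and \eqref{eq:Phiest} give
\[
\iint|b|^2\le C\varepsilon\int_M|\omega_0|\le C\varepsilon\Big(1+\iint|b|^2\Big).
\]
Hence $\iint|b|^2\le1$ and $X\le C$. Now \eqref{eq:VX} and \eqref{eq:XV} give $V^2\le C\varepsilon V^2$, so $v=0$ when $\varepsilon$ is small.
\end{proof}

\section{Uniqueness of the connecting flow near shears and rotations}

On a periodic domain let $\mathcal S\subset T_e\D$ be the set of all smooth shear flows. On a torus this includes shears along every family of parallel closed lines. On the disk let $\mathcal S$ be the set of rigid rotations. In either case $0\in\mathcal S$. The boosts \eqref{eq:boost} act on $T_e\D$ as a discrete group $\mathcal B$ of translations.

\begin{thm}[Global uniqueness in the two-point problem]\label{thm:main}
Let $M$ be a flat torus, the periodic channel or the disk. There is an open $\mathcal B$-invariant set $\mathcal V\subset T_e\D$ containing $\mathcal S$ such that:
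\begin{enumerate}
\item[(a)] $\mathcal W=\exp_e\mathcal V$ is open in $\D$, and it has infinite $L^2$ diameter if $M$ is periodic;
\item[(b)] every $\eta\in\mathcal W$ is the time-one map of exactly one Yudovich flow up to boosts, and this flow is of class $H^s$;
\item[(c)] $\exp_e^{-1}(\mathcal W)=\mathcal V$, and $\exp_e$ induces a diffeomorphism $\mathcal V/\mathcal B\to\mathcal W$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $M$ is periodic. Let $u_*\in\mathcal S$ and choose axes in which $u_*=(U(x_2),0)$. Its flow $\gamma_*(t,a)=a+tU(a_2)$ satisfies $\partial_1\dot\gamma_*=0$. Fix $N>\|U\|_{C^3}$. By (i), (ii) and the embedding $H^s\subset C^3$, there is a ball around $u_*$ on which $d\exp_e$ is invertible and all flows satisfy \eqref{eq:hyp}.

In the disk there is such a ball around $u_*=0$, because $d\exp_e(0)$ is the identity. For every real $\Omega$, the transformation $\gamma(t)\mapsto e^{i\Omega t}\gamma(t)$ is a bijection of the set of Yudovich flows. It adds a rigid rotation to the initial velocity and preserves the relation of having the same ends. It therefore carries the invertibility of $d\exp_e$ and the conclusion of Theorem \ref{thm:crit} to a ball around each $u_*\in\mathcal S$.

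Let $\mathcal V$ be the union of these balls and their translates under $\mathcal B$. Then $\exp_e$ is a local diffeomorphism on $\mathcal V$, so $\mathcal W$ is open. If a Yudovich flow reaches $\exp_eu_0'$ with $u_0'$ in one of the balls, then after a boost it has the same ends as the flow of $u_0'$. By Theorem \ref{thm:crit} the two coincide. This proves (b) and (c).

Finally, the length of a path is at least the $L^2$ norm of its lifted displacement. The distance from $e$ to $\exp_e(nU,0)$ is therefore at least $n\|U-\langle U\rangle\|_{L^2}$, where $\langle\cdot\rangle$ denotes the mean. This is unbounded in $n$ if $U$ is not constant.
\end{proof}

\begin{remark}
In a general convex domain there are no boosts. The same proof shows that a configuration near $e$ is reached by exactly one Yudovich flow whose turning function is small. Any other flow reaching it must turn every chord by a nonzero number of additional full revolutions. This does happen for the periodic flows of constant vorticity in an ellipse.
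\end{remark}

\begin{remark}
The set $\mathcal W$ cannot be the whole image of $\exp_e$. There are conjugate points on rectangular tori \cite{dmsy}, and $\exp_e$ is not injective near a conjugate vector \cite{mis3}. The geometry of $M$ matters as well. On the round sphere, the rotations by $4\pi$ about all axes form a continuum of contractible geodesic loops at $e$.
\end{remark}

The proof uses that the streamlines of a shear flow are straight. Circular flows have no conjugate points either \cite{dmsy}, which suggests the following.

\begin{quest}
Does Theorem \ref{thm:main} hold near every circular flow in the disk or the annulus?
\end{quest}

\section{Non-existence of fast flows without overturning}

Away from shear flows we can still bound all solutions of the two-point problem, under a geometric condition which involves no derivatives of the final configuration.

\begin{thm}\label{thm:apriori}
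Let $M$ be periodic or convex, and let $0<\delta\le\pi$. If a Yudovich flow satisfies $|\vartheta_\gamma|\le\pi-\delta$, then
\begin{equation}\label{eq:apriori}
\frac1{|M|}\int_M|\omega_0|\le\frac{64\pi}{\delta^2},\qquad \|u_0-\langle u_0\rangle\|_{L^2}+\Big(\int_0^1\|\nabla u\|_{L^1}^2\,dt\Big)^{1/2}\le\frac{C(M)}{\delta^2}.
\end{equation}
If $M$ is periodic, the hypothesis holds for \emph{every} Yudovich flow whose lifted time-one map $\eta$ satisfies
\begin{equation}\label{eq:chord}
\Big|\operatorname{Arg}\frac{\eta(c)-\eta(a)}{c-a}\Big|\le\pi-\delta\qquad\text{for all }a\ne c .
\end{equation}
\end{thm}

\begin{remark}
Rescaling time, we see that every non-constant Yudovich flow on a torus nearly reverses some chord at each large time $T$, with an angular deficit of order at most $T^{-1/2}$. The threshold $\pi$ is sharp, since shear flows of any amplitude turn every chord by less than $\pi$.
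\end{remark}

\begin{proof}
Fix a particle for which Lemma \ref{lem:diff} holds, and write $\omega=\omega_0(a)$. We claim that
\begin{equation}\label{eq:point}
-\int_0^1\det A\,dt\ \ge\ \delta|\omega|-8\sqrt{\pi|\omega|}.
\end{equation}
This is a rough form of the isoperimetric inequality for the path $F^{\mathsf T}F$ in the hyperbolic plane, and we prove it directly. It is clear from \eqref{eq:alg} if $\omega=0$, and after a reflection we may assume that $\omega>0$.

Let $\theta_z=\im q_z$ and $\Sigma=\int_0^1|S_A|\,dt$. By \eqref{eq:turn} and the formula for $\dot q_z$,
\begin{equation}\label{eq:thz}
\theta_z(1)\le\pi-\delta,\qquad\dot\theta_z\ge\tfrac12\omega-|S_A|\qquad\text{for all }|z|=1 .
\end{equation}
Write $Fz=f_+z+f_-\bar z$, where $|f_+|^2-|f_-|^2=1$. Let $\phi$ be the continuous argument of $f_+$ with $\phi(0)=0$, and let $k=|f_-/f_+|$. Then
\[
\theta_z=\phi+\operatorname{Arg}\big(1+\bar z^2f_-/f_+\big).
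\]
As $z$ varies, $\theta_z$ fills the interval with centre $\phi$ and radius $\arcsin k$. In particular $\phi(1)\le\pi$.

Let $k$ attain its maximum at $t_*$, and write $k(t_*)=\cos\chi$ with $0<\chi\le\pi/2$. There are unit vectors $z_\pm$ with $\theta_{z_+}(t_*)-\theta_{z_-}(t_*)=\pi-2\chi$. Integrate \eqref{eq:thz} for $z_-$ over $[0,t_*]$ and for $z_+$ over $[t_*,1]$:
\begin{equation}\label{eq:one}
\tfrac12\omega-\Sigma\le\theta_{z_-}(t_*)+\theta_{z_+}(1)-\theta_{z_+}(t_*)\le2\chi-\delta .
\end{equation}
The equation $\dot f_+=\frac i2\omega f_++S_A\bar f_-$ also gives $\dot\phi\ge\frac12\omega-k|S_A|$, so that
\begin{equation}\label{eq:two}
\Sigma\cos\chi\ge\tfrac12\omega-\pi .
\end{equation}
If $\chi\le4\sqrt{\pi/\omega}$, then \eqref{eq:one} gives
\begin{equation}\label{eq:Sigma}
\Sigma-\tfrac12\omega\ge\delta-8\sqrt{\pi/\omega}.
\end{equation}
Otherwise $\omega>16\pi/\chi^2>4\pi$, and \eqref{eq:two} gives
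\[
\Sigma\ge(\tfrac12\omega-\pi)(1+\tfrac12\chi^2)\ge\tfrac12\omega-\pi+\tfrac18\omega\chi^2\ge\tfrac12\omega+\pi,
\]
so \eqref{eq:Sigma} holds again. By \eqref{eq:alg} and the Cauchy--Schwarz inequality, $-\int\det A\ge\Sigma^2-\frac14\omega^2\ge\omega(\Sigma-\frac12\omega)$. This proves \eqref{eq:point}.

Now integrate \eqref{eq:point} over all particles. Since $\int_M\det\nabla u=\frac12\int_{\partial M}\kappa|u|^2\ge0$, we find
\[
\delta\int_M|\omega_0|\le8\sqrt\pi\int_M|\omega_0|^{1/2}\le8\Big(\pi|M|\int_M|\omega_0|\Big)^{1/2},
\]
which is the first bound. By \eqref{eq:lyap}, $\iint|\dot q|^2\le\pi\int_M|\omega_0|$. The bound on $\nabla u$ then follows from $|\nabla u|\circ\gamma\le|\omega_0|+|\dot q|$. The bound on $u_0$ follows from the Sobolev inequality and the conservation of energy and mean velocity.

Lastly, under \eqref{eq:chord} the continuous function $\vartheta_\gamma$ never equals $\pm\pi$, and it vanishes at the pairs $(a,a+\lambda)$. It therefore coincides with the principal argument in \eqref{eq:chord}.
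\end{proof}

\begin{quest}
On a flat torus, is the set of mean-zero Euler flows reaching an arbitrary given smooth configuration bounded in energy?
\end{quest}

\section{Laminar configurations, closed geodesics, and degree}

When the final configuration is exactly laminar, no regularity assumption on it is needed. The next statement may be compared with the rigidity theorems for steady flows of Hamel and Nadirashvili \cite{hn}. Here the flow is unsteady and is observed at only two instants.

\begin{thm}\label{thm:rigid}
Let $M$ be periodic. Suppose that at some time $T>0$ a Yudovich flow maps every horizontal line into a horizontal line. Then $u(t,x)=(U(x_2-ct),c)$ for a Lipschitz function $U$ and a constant $c$, with $c=0$ in the channel.
\end{thm}

\begin{proof}
Rescale time so that $T=1$. For $h>0$ the function $\vartheta_\gamma(a,a+h)$ is continuous and takes values in $\pi\mathbb Z$. It vanishes when $h$ is a period, and hence identically. By \eqref{eq:turn}, $\im q(1)=0$, so \eqref{eq:lyap} forces $q\equiv0$. Thus $\partial_1u=b(\nabla u,0)=0$. Incompressibility, the transport of vorticity and the conservation of mean velocity give the stated form.
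\end{proof}

\begin{cor}\label{cor:meet}
On a periodic domain, a Yudovich flow which has the same configuration as a shear flow at one time $T>0$ differs from that shear flow by a constant velocity $\lambda/T$ with $\lambda\in\Lambda$. The only Yudovich flows that return to the identity are uniform translations on periodic domains and rigid rotations in the disk.
\end{cor}

\begin{proof}
The flow in Theorem \ref{thm:rigid} is $\gamma(t,a)=(a_1+tU(a_2),\,a_2+ct)$. Its value at time $T$ determines the continuous function $T(U,c)$ up to a constant element of $\Lambda$. The statement about the disk is Theorem \ref{thm:main}(b) for $\eta=e$.
\end{proof}

Arnold stable flows in the channel are shear flows, which is how \cite{dmsy} proves that they have no conjugate points. Corollary \ref{cor:meet} is the nonlinear and global form of that result: apart from its Galilean copies, no other geodesic from the identity ever reaches the same configuration as such a flow. For classical solutions on the torus, the statement about returns to the identity also follows from the unboundedness theorem of \cite{as}.

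We close with what uniqueness says about existence. Let $M$ be a flat torus and let $\widetilde{\mathscr D}{}^s_\mu$ be the group of lifts to the plane of elements of the identity component of $\D$. The map $\widetilde{\exp}_e\colon T_e\D\to\widetilde{\mathscr D}{}^s_\mu$ sends $u_0$ to the lifted time-one map of its flow.

\begin{cor}\label{cor:degree}
Let $\mathcal O\subset\widetilde{\mathscr D}{}^s_\mu$ be a connected open set which meets $\widetilde{\exp}_e\mathcal S$. If $\widetilde{\exp}_e$ is proper over $\mathcal O$, then every element of $\mathcal O$ is reached by an Euler flow, and a generic element is reached by an odd number of $H^s$ flows.
\end{cor}

\begin{proof}
By (i), the restriction of $\widetilde{\exp}_e$ to the preimage of $\mathcal O$ is a smooth proper Fredholm map of index zero. By Smale's theorem \cite{sma}, its regular values are generic, and the number of preimages of a regular value is finite and constant modulo two. By Theorem \ref{thm:main}, each point of $\widetilde{\exp}_e\mathcal S$ is a regular value with exactly one preimage. A point outside the image would be a regular value with none.
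\end{proof}

Thus the weak hydrodynamical Hopf--Rinow property of \cite{dhm} can fail on a flat torus only through a loss of compactness. Theorem \ref{thm:apriori} shows that, over configurations satisfying \eqref{eq:chord} with a fixed $\delta$, such a loss cannot come from growth of the energy or the total vorticity of mean-zero flows. It does not exclude concentration of vorticity, and we do not claim that properness holds.

\begin{quest}
Can smooth Euler flows on a flat torus have lifted time-one maps that converge in $C^\infty$ while their vorticities concentrate on points or sheets?
\end{quest}

\end{document}
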